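\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{BiLipschitz pieces of Lipschitz maps into Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
We prove that every Lipschitz map from a subset of an Ahlfors $Q$-regular PI space into a Carnot group is biLipschitz on countably many pieces, outside a set whose image is $\HH^Q$-null. This answers a question of G.~C.~David and Kinneberg. No relation between $Q$ and the dimension of the target is assumed.

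The proof uses the method of Antonelli, Le Donne and Merlo, in which curves of Alberti representations are concatenated to show that balls have big images. To apply it in positive codimension, we prove a rectifiability criterion for measures in Carnot groups that does not require the tangent subgroups to have complements.

\tableofcontents

\section{Introduction}

\subsection{BiLipschitz pieces of Lipschitz maps}

A Lipschitz map on $\R^n$ whose image has positive $\HH^n$-measure is biLipschitz on a set of positive measure. This holds for every metric target \cite{Ki}, and for Euclidean targets it has quantitative forms due to G.~David \cite{Da} and Jones \cite{Jo}. For maps between Carnot groups, the analogous statement follows from Pansu's theorem \cite{Pa}, and quantitative forms were obtained by Meyerson \cite{Me} and Li \cite{Li}. It is false for maps from the Heisenberg group to general metric spaces \cite{LLR}.

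Semmes \cite{Se} proposed to study domains that are Ahlfors regular \emph{PI spaces}, that is, complete Ahlfors regular spaces supporting a Poincar\'e inequality. G.~C.~David and Kinneberg \cite{DK} proved his conjecture that a Lipschitz map from a subset of such a space to a Carnot group has biLipschitz tangents when its image has positive measure. They asked whether the map itself splits into biLipschitz pieces. They proved this for Euclidean targets, and for Carnot targets they showed that it is equivalent to a geometric condition on the image. To our knowledge the question has remained open. For recent work on the related problem of embeddability and rectifiability of differentiability spaces, see \cite{CES}.

\subsection{Alberti representations and big projections}

By Cheeger \cite{Ch} and Bate \cite{Ba}, the measure of a PI space can be decomposed along curve fragments in independent directions. These decompositions are called Alberti representations. Extending the Euclidean work of Bate and Li \cite{BL}, Antonelli, Le Donne and Merlo \cite{ALM} considered a Lipschitz map $f$ from a $Q$-dimensional space to a Carnot group $\G$ of homogeneous dimension $Q$, together with representations whose $f$-directions span the first stratum. By concatenating fragments, one either approaches a prescribed point of $\G$ or meets a ball of bad points in the domain. Such balls are rare, so the image of a ball fills most of a ball, and biLipschitz pieces follow. The case of the David--Kinneberg question in which $\G$ has dimension $Q$ can be deduced from \cite{ALM}.

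When $\G$ is larger, the directions only generate a subgroup $\V$. In a Euclidean target one composes with the projection onto $\V$. In a Carnot group there may be no such projection, and no subgroup complementary to $\V$, see Remark~\ref{rem:complement}. We therefore run the argument of \cite{ALM} inside the image of $f$. For this we must first show that the image looks like a single coset of $\V$ at all small scales.

\subsection{Main results}

Our first result answers the question of \cite{DK}.

\begin{theorem}\label{thm:PI}
Let $X$ be a complete Ahlfors $Q$-regular metric space supporting a $(1,p)$-Poincar\'e inequality for some $p<\infty$. Let $\G$ be a Carnot group, let $E\subset X$, and let $f:E\to\G$ be Lipschitz. Then there are compact sets $K_i\subset X$, $i\in\mathbb N$, such that $f$ is biLipschitz on each $E\cap K_i$ and
\[
\HH^Q\Big(f\Big(E\setminus\bigcup_iK_i\Big)\Big)=0.
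\]
If $E$ is compact, then $\HH^Q\llcorner f(E)$ has a unique blow-up at almost every point, and this blow-up is a Haar measure of a subgroup generated by horizontal vectors.
\end{theorem}

Here the \emph{blow-ups} of a measure $\nu$ on $\G$ at $x$ are the weak* limit points, as $r\to0$, of
\[
\nu_{x,r}:=r^{-Q}(T_{x,r})_\#\nu,\qquad T_{x,r}(y):=\delta_{1/r}(x^{-1}y).
\]

Theorem~\ref{thm:PI} comes from a statement that involves no Poincar\'e inequality. Let $\g_1$ be the first stratum of $\G$. For $a=(a_1,\dots,a_m)\in\g_1^m$, let $\V(a)$ be the subgroup generated by the lines $\R a_i$, and let $q(a)$ be its homogeneous dimension. We consider measures such that
\begin{equation}\label{eq:dens}
0<\liminf_{r\to0}\frac{\mu(B(x,r))}{r^Q}\le\limsup_{r\to0}\frac{\mu(B(x,r))}{r^Q}<\infty\qquad\text{for $\mu$-almost every $x$}.
\end{equation}
A \emph{direction field} of $f$ is a field of horizontal vectors that can be approximated by derivatives of $f$ along Alberti representations, see Definition~\ref{def:dir}.

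\begin{theorem}\label{thm:Alberti}
Let $\mu$ be a Radon measure satisfying \eqref{eq:dens} on a complete separable metric space $X$. Let $f:X\to\G$ be Lipschitz, and let $e=(e_1,\dots,e_m)$ be direction fields of $f$ with $q(e(x))\ge Q$ almost everywhere. Then $X$ is covered, up to a $\mu$-null set, by a Borel set $Z$ with $\HH^Q(f(Z))=0$ and countably many compact sets $K_i$ on which $f$ is biLipschitz. For almost every $x\in K_i$, the measure $f_\#(\mu\llcorner K_i)$ has a unique blow-up at $f(x)$, which is a Haar measure of $\V(e(x))$.
\end{theorem}

The main new ingredient is the following criterion. A finite $\g_1$-valued measure $\mathbf T$ on $\G$ is called \emph{normal} if there is a finite signed measure $\partial\mathbf T$ such that $\int\langle\nabla_H\psi,d\mathbf T\rangle=\int\psi\,d\partial\mathbf T$ for all $\psi\in C_c^\infty(\G)$, where $\nabla_H$ is the horizontal gradient.

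\begin{theorem}\label{thm:flat}
Let $\nu$ be a finite Borel measure on $\G$ satisfying \eqref{eq:dens}. Let $\mathbf T_1,\dots,\mathbf T_m$ be normal, and let $\tau=(\tau_1,\dots,\tau_m)$ be the densities of their absolutely continuous parts with respect to $\nu$. Then, for $\nu$-almost every $x$ with $q(\tau(x))\ge Q$, we have $q(\tau(x))=Q$, and $\nu_{x,r}$ converges to a Haar measure of $\V(\tau(x))$ as $r\to0$.
\end{theorem}

In the language of \cite{AnM}, this part of $\nu$ is $\mathscr P$-rectifiable.

Let us describe the difficulty. It is easy to see that every blow-up is carried by finitely many cosets of $\V(\tau(x))$. Each time these sheets separate, the density drops by a definite factor. To show that this happens only finitely often, we must exclude that the density slowly recovers over many flat scales. Flatness alone does not control measure in a Carnot group: vertical curves in the Heisenberg group are asymptotically flat, yet their $\HH^2$-measure can be zero or infinite \cite{Ko}.

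We approximate the measure at each scale by a smooth surface. Homogeneity makes the change in area of these surfaces \emph{quadratic} in a flatness coefficient. Since the tangent group is generated by horizontal directions, this coefficient is square summable over the scales. Hence the area is almost conserved, and the density cannot recover.

The concatenation in Lemma~\ref{lem:concat} and the counting of holes in Section~\ref{sec:pieces} are adapted from \cite{ALM}, which builds on \cite{BL,Da}. The passage from Alberti representations to normal measures follows \cite{AlM,DMMPR}. Our flatness coefficients are a variant of those of Tolsa \cite{To}, and the stopping regions are of the kind used in \cite{DS}. The three theorems are proved in reverse order in Sections~\ref{sec:flat}, \ref{sec:pieces} and~\ref{sec:PI}.

\section{Preliminaries}

This section fixes the notation and proves two lemmas on Alberti representations. All balls are closed.

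\subsection{Carnot groups and measures}

We identify $\G$ with its Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$ through the exponential map, so that $x^{-1}=-x$. We fix a Euclidean norm $|\cdot|$ with orthogonal strata, and denote by $d$ the Carnot--Carath\'eodory distance, by $\delta_r$ the dilations, and by $\pi_1$ the projection onto $\g_1$. By the Baker--Campbell--Hausdorff formula, $xy-x-y$ is a combination of brackets, each containing both $x$ and $y$. Its component in $\g_l$ depends only on the strata below $l$. For $\xi\in\g$ we write
\[
X_\xi\psi(y)=\tfrac{d}{dt}\big|_{0}\psi(y\cdot t\xi),\qquad
R_\xi\psi(y)=\tfrac{d}{dt}\big|_{0}\psi(t\xi\cdot y),\qquad
\mathcal E\psi(y)=\tfrac{d}{dt}\big|_{1}\psi(\delta_ty).
\]
The fields $X_\xi$ are divergence free for Lebesgue measure.

The group $\V(a)$ coincides with the Lie algebra generated by the $a_i$. It is spanned by the vectors $P(a)$, where $P$ runs over the Lie monomials (iterated brackets) of degree at most $s$. Hence $q(a)=\sum_l l\dim(\V(a)\cap\g_l)$ is lower semicontinuous and integer valued. Lebesgue measure on $\V(a)$ is bi-invariant and Ahlfors $q(a)$-regular.

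If $\mu$ satisfies \eqref{eq:dens}, then it has the Vitali property, and every finite vector measure $\mathbf m$ satisfies
\begin{equation}\label{eq:diff}
\Big|\mathbf m-\frac{d\mathbf m}{d\mu}(x)\,\mu\Big|(B(x,r))=o(r^Q)\qquad\text{for $\mu$-almost every $x$},
\end{equation}
see \cite[Section 3.4]{HKST}. In particular, \eqref{eq:dens} passes to restrictions of $\mu$, and so do blow-ups.

\subsection{Alberti representations}

A \emph{fragment} is a $1$-Lipschitz map $\gamma$ from a compact subset of $\R$ to $X$. Fragments are topologised by the Hausdorff distance between their graphs. An \emph{Alberti representation} of $\mu$ consists of a probability measure $\mathbb P$ on fragments and a Borel function $\omega(\gamma,t)\ge0$, vanishing for $t$ outside the domain of $\gamma$, such that
\[
\mu=\int\gamma_\#\big(\omega(\gamma,\cdot)\mathcal L^1\big)\,d\mathbb P(\gamma).
\]
The representations of \cite{Ba} take this form after a linear change of parameter. If $f:X\to\G$ is Lipschitz, then $f\circ\gamma$ is Pansu differentiable almost everywhere, with derivative $D(f\circ\gamma)=(\pi_1\circ f\circ\gamma)'$, see \cite{Pa}.

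\begin{definition}[Direction field]\label{def:dir}
A Borel map $e:X\to\g_1$ is a \emph{direction field} of $f$ if, for every $\varepsilon>0$, the measure $\mu$ has an Alberti representation with $|D(f\circ\gamma)(t)-e(\gamma(t))|<\varepsilon$ for $\omega\,dt\,d\mathbb P$-almost every $(\gamma,t)$.
\end{definition}

This property is preserved when $\mu$ is restricted to a Borel set.

\begin{lemma}[Normal approximation]\label{lem:normal}
If $\mu$ is finite and $e$ is a direction field of $f$, then $f_\#(e\mu)$ is a limit of normal measures in total variation.
\end{lemma}

\begin{proof}
Take a representation as in Definition~\ref{def:dir}. Extend $f\circ\gamma$ to a Lipschitz curve $c_\gamma:\R\to\G$, using a Borel choice of geodesics on the bounded gaps and constants on the unbounded ones. Let $\omega_h$ be the mollification of $\omega$ in $t$ at scale $h$, let $\omega_0=\omega$, and set
\[
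\mathbf T^h=\int(c_\gamma)_\#\big(\omega_h(\gamma,\cdot)\,(\pi_1c_\gamma)'\,\mathcal L^1\big)\,d\mathbb P(\gamma).
\]
For $h>0$ we have $\int\langle\nabla_H\psi,d\mathbf T^h\rangle=-\iint\partial_t\omega_h\,\psi(c_\gamma)\,dt\,d\mathbb P$ and $\iint|\partial_t\omega_h|\le C\mu(X)/h$. So $\mathbf T^h$ is normal. By dominated convergence, $\mathbf T^h\to\mathbf T^0$ in total variation. Finally, $|\mathbf T^0-f_\#(e\mu)|(\G)\le\varepsilon\mu(X)$.
\end{proof}

\begin{lemma}[Concatenation]\label{lem:concat}
Let $e=(e_1,\dots,e_m)$ be direction fields of $f$ and let $E\subset X$ be compact. For almost every $x\in E$ and every $v$ in a dense subset of $\V(e(x))$, there are $A<\infty$ and points $x_t\in E\cap B(x,At)$ such that $T_{f(x),t}(f(x_t))\to v$ as $t\to0$.
\end{lemma}

\begin{proof}
The products $v(x)=(b_1e_{i_1}(x))\cdots(b_le_{i_l}(x))$ with rational coefficients are dense in $\V(e(x))$. We prove the assertion for each such product, with $A=|b_1|+\dots+|b_l|$ and for all compact sets $E$, by induction on $l$.

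Let $l=1$. For almost every $x\in E$ and every $\varepsilon>0$, there are a fragment $\gamma$ and a density point $t_0$ of $\gamma^{-1}(E)$ with $\gamma(t_0)=x$ and $|D(f\circ\gamma)(t_0)-e_{i_1}(x)|<\varepsilon$. Evaluating $\gamma$ at times $t_0+b_1t(1-o(1))$ in $\gamma^{-1}(E)$ gives the assertion with $b_1D(f\circ\gamma)(t_0)$ in place of $v(x)$. Since $A$ does not depend on $\varepsilon$, we can let $\varepsilon\to0$.

For $l>1$, write $v=(b_1e_{i_1})v'$. By Lusin's and Egorov's theorems, $E$ is exhausted in measure by compact sets $E'$ on which $v'$ is continuous and the convergence given by the induction hypothesis for $v'$ and $E$ is uniform. For almost every $x\in E'$, the case $l=1$ gives $y_t\in E'\cap B(x,|b_1|t)$ with $T_{f(x),t}(f(y_t))\to b_1e_{i_1}(x)$. By uniformity there are $x_t\in E\cap B(y_t,(A-|b_1|)t)$ with $T_{f(y_t),t}(f(x_t))\to v'(x)$. We conclude by multiplying the two limits.
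\end{proof}

\section{Horizontal generation implies flat blow-ups}\label{sec:flat}

In this section we prove Theorem~\ref{thm:flat}. We first reduce it to the existence of the density. Assuming that the density does not exist, we start from a ball where it is almost minimal and stop when it has increased by a fixed amount. We then prove a square function estimate above the stopping scales, construct the approximating surfaces, and compare their areas.

\subsection{Structure of blow-ups}

Set $\sigma=\nu+\sum_i|\mathbf T_i|+\sum_i|\partial\mathbf T_i|$, and from now on write $\mathbf T_i=\tau_i\sigma$ and $\partial\mathbf T_i=g_i\sigma$. Then $|\tau_i|,|g_i|\le1$ and
\begin{equation}\label{eq:PDE}
\int X_{\tau_i(y)}\psi(y)\,d\sigma(y)=\int\psi g_i\,d\sigma\qquad\text{for all }\psi\in C_c^\infty(\G).
\end{equation}
At $\nu$-almost every point, the new $\tau$ is a positive multiple of the old one, and by \eqref{eq:diff} the blow-ups of $\sigma$ and $\nu$ differ by a fixed positive factor. So it suffices to study $\sigma$.

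Fix an even smooth function $0\le\chi\le1$, supported in $B(0,1)$ and equal to $1$ near $0$. Put
\[
M(x,r)=\int\chi\,d\sigma_{x,r},\qquad\theta(x)=\liminf_{r\to0}M(x,r).
\]
Let $H_\V$ be the Haar measure of $\V$ normalised by $\int\chi\,dH_\V=1$. By \eqref{eq:diff} and the theorems of Lusin and Egorov, $\{q(\tau)\ge Q\}$ is covered up to a $\nu$-null set by countably many compact sets $K$, each contained in a compact set $Y$, such that:
\begin{itemize}
\item[(a)] $C_0^{-1}r^Q\le\sigma(B(x,r))\le C_0r^Q$ for $x\in Y$ and all $r$ below a fixed radius;
\item[(b)] $\tau$ and $\theta$ are continuous on $Y$ and, uniformly in $x\in Y$ as $r\to0$,
\[
r^{-Q}\int_{B(x,r)}|\tau-\tau(x)|\,d\sigma\to0,\qquad\inf_{t<r}M(x,t)\to\theta(x);
\]
\item[(c)] $r^{-Q}\sigma(B(x,r)\setminus Y)\to0$ uniformly in $x\in K$.
\end{itemize}
Convergence of closed sets is understood in the local Hausdorff (Kuratowski) sense.

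\begin{lemma}\label{lem:sheets}
Let $K\ni x_j\to x$, let $r_j\to0$, and suppose that $\sigma_{x_j,r_j}\to\hat\sigma$. Put $\V=\V(\tau(x))$. Then $q(\tau(x))=Q$, $T_{x_j,r_j}(Y)\to\supp\hat\sigma$, and $\hat\sigma$ is a finite sum
\[
\hat\sigma=\sum_l\theta_l\,z_l\cdot H_\V,\qquad z_1=0,\quad\theta_l\ge\theta(x),
\]
of left translates of $H_\V$ carried by distinct cosets $z_l\V$.
\end{lemma}

\begin{proof}
By (c), every point of $\supp\hat\sigma$ is a limit of points of $T_{x_j,r_j}(Y)$. By (a), every accumulation point of these sets lies in $\supp\hat\sigma$. Hence $\hat\sigma$ is Ahlfors $Q$-regular, $0\in\supp\hat\sigma$, and (b) gives
\begin{equation}\label{eq:lower}
\int\chi\,d\hat\sigma_{z,t}\ge\theta(x)\qquad\text{for all }z\in\supp\hat\sigma,\ t>0.
\end{equation}
Rescaling \eqref{eq:PDE} and using (b), we get $\int X_{\tau_i(x)}\psi\,d\hat\sigma=0$ for all test functions. So $\hat\sigma$ is invariant under right translations by each line $\R\tau_i(x)$, and therefore by $\V$. In particular its support is a union of cosets $z\V$. Comparing dimensions gives $q(\tau(x))\le Q$, and equality follows.

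The measure $\hat\sigma$ is comparable to $\HH^Q$ on its support. Thus each of these cosets has mass at least $ct^Q$ in $B(0,t)$ for large $t$, with $c$ independent of the coset, and there are only finitely many. By invariance, $\hat\sigma$ is a multiple of $z_l\cdot H_\V$ on each of them. Letting $t\to0$ in \eqref{eq:lower} gives $\theta_l\ge\theta(x)$.
\end{proof}

For a measure of this form we have
\begin{equation}\label{eq:updown}
\lim_{t\to0}\hat\sigma_{0,t}=\theta_1H_\V,\qquad\lim_{t\to\infty}\hat\sigma_{0,t}=\Big(\sum_l\theta_l\Big)H_\V.
\end{equation}
The set of blow-ups at $x\in K$ is closed and invariant under rescaling. A blow-up with $\int\chi\,d\hat\sigma=\theta(x)$ has $\theta_1=\theta(x)$, so the first limit shows that $\theta(x)H_\V$ is a blow-up. If $M(x,r)\to\theta(x)$, the second limit shows that it is the only one. It remains to prove that $M(x,r)$ converges for $\nu$-almost every $x\in K$.

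\subsection{The stopping region}

Suppose that this is false. After shrinking $K$, we have $\nu(K)>0$ and there is $\eta>0$ such that
\[
\theta(x)>\eta,\qquad\limsup_{r\to0}M(x,r)>\theta(x)+2\eta\qquad\text{for all }x\in K.
\]
Choose $x_0\in K$ with $\sigma(B(x_0,r)\setminus K)=o(r^Q)$. Write
\[
\theta=\theta(x_0),\qquad a_0=\tau(x_0),\qquad\V=\V(a_0),\qquad H=H_\V,
\]
and choose $\rho_j\to0$ with $\sigma_{x_0,\rho_j}\to\theta H$.

\textbf{For the rest of the section we replace $\sigma$ by $\sigma_{x_0,\rho_j}$, transport $K$, $Y$ and $\tau$ by $T_{x_0,\rho_j}$, and omit the index $j$.} Then \eqref{eq:PDE} holds with $|g_i|\le\rho_j$. The index $j$ is always taken large. Constants do not depend on $j$. Limits and the symbol $o(1)$ refer to $j\to\infty$, and they are uniform over the stated ranges of points and radii.

For $y\in K\cap B(0,1)$, let $\ell(y)$ be the largest $r\in(0,1]$ with $M(y,r)\ge\theta+\eta$. It exists by the choice of $K$ and the continuity in (b). Since $\sigma\to\theta H$ and $Y\to\V$, we have
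\begin{equation}\label{eq:top}
M(y,r)\to\theta\qquad\text{for $y\in K\cap B(0,1)$ and $r$ in a compact subset of $(0,\infty)$}.
\end{equation}
Hence $\ell(y)=o(1)$ and $M(y,\ell(y))=\theta+\eta$.

By compactness and the finite Vitali lemma, there are finitely many disjoint balls $B(y_i,\ell_i)$, with $\ell_i=\ell(y_i)$, whose triples cover $K\cap B(0,1)$. Since $\sigma(K\cap B(0,1))\ge c$, properties (a) and (c) give
\begin{equation}\label{eq:gain}
\sum_i\sigma\big(Y\cap B(y_i,\ell_i/2)\big)\ge c>0.
\end{equation}
Define
\[
\dd(p)=\min_i\big(\ell_i+d(p,y_i)\big),\qquad\Delta=\{(x,r):x\in Y,\ \dd(x)/4\le r\le1\}.
\]
The function $\dd$ is $1$-Lipschitz and has a positive minimum. On $B(y_i,\ell_i/2)$ it satisfies $\ell_i/2\le\dd\le3\ell_i/2$.

\begin{lemma}[Single sheet]\label{lem:single}
Fix $A\ge1$. For $x\in Y$ and $\dd(x)/A\le r\le A$ we have
\[
\sigma_{x,r}-M(x,r)H\to0,\qquad T_{x,r}(Y)\to\V,\qquad r^{-Q}\sigma(B(x,Ar)\setminus Y)\to0,
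\]
and $M(x,r)\ge\theta-o(1)$. If $x\in Y\cap B(y_i,\ell_i)$ and $\ell_i/A\le r\le A\ell_i$, then $M(x,r)=\theta+\eta+o(1)$.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences of arbitrary admissible choices of $(x,r)$. Take $i$ with $\ell_i+d(x,y_i)\le Ar$. Lemma~\ref{lem:sheets} applies to any limit $\hat\sigma$ of $\sigma_{y_i,r}$. For fixed $t\ge A$, the definition of $\ell_i$ and \eqref{eq:top} give $\int\chi\,d\hat\sigma_{0,t}\le\theta+\eta$. By \eqref{eq:updown}, $\sum_l\theta_l\le\theta+\eta<2\theta$. Hence $\hat\sigma=\theta_1H$ with $\theta_1\ge\theta$.

The points $T_{y_i,r}(x)$ are bounded and accumulate on $\V$, and $H$ is invariant under left translation by $\V$. Together with (c), this gives the first assertions. The last one follows in the same way from $\sigma_{y_i,\ell_i}\to(\theta+\eta)H$.
\end{proof}

\subsection{A square function estimate}

Let $k=\dim\V$. Choose Lie monomials $P_1,\dots,P_k$ such that the $P_l(a_0)$ form a basis of $\V$, and a dilation-invariant linear subspace $N$ with $\g=\V\oplus N$. For $a$ in a small compact neighbourhood of $a_0$, put
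\[
W_a=\operatorname{span}\{P_1(a),\dots,P_k(a)\}.
\]
This space is dilation invariant and $\g=W_a\oplus N$. Neither $W_a$ nor $N$ need be a subgroup. Let $\Pi_a:\g\to N$ be the linear projection along $W_a$, and set
\[
L_a=(\mathrm{id}-\Pi_a)|_\V:\V\to W_a,\qquad H_a=(L_a)_\#H.
\]
We use the coordinates
\[
\Psi_a:N\times\V\to\G,\qquad\Psi_a(n,u)=n\cdot L_au.
\]
Each stratum of $\Psi_a(n,u)-n-L_au$ depends only on the lower strata. So $\Psi_a$ is a diffeomorphism with constant Jacobian. It commutes with dilations and depends smoothly on $a$.

The next lemma is a linear form of concatenation. It is the step that uses horizontal generation quantitatively.

\begin{lemma}\label{lem:div}
For every $R$ there are $R'$ and $C$, independent of $a$, with the following property. If $\psi$ is smooth, supported in $B(0,R)$, and $\int\psi(\Psi_a(n,u))\,dH(u)=0$ for every $n\in N$, then
\[
\psi=\sum_{i=1}^mX_{a_i}\psi_i,\qquad\supp\psi_i\subset B(0,R'),\qquad\|\psi_i\|_{C^2}\le C\|\psi\|_{C^{s+1}}.
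\]
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_k$ be linear coordinates on $\V$ for a basis $v_1,\dots,v_k$. Integrating in one coordinate at a time, we can write $\psi=\operatorname{div}Z$, where $Z=\sum_lZ_l\partial_{u_l}$ is supported in a fixed box and $\|Z_l\|_{C^{s+1}}\le C\|\psi\|_{C^{s+1}}$. At the point $n\cdot w$, with $w=L_au$, the vector $\partial_{u_l}$ is the left translate of
\[
\sum_{p\ge0}\frac{(-\operatorname{ad}_w)^p}{(p+1)!}\,L_av_l.
\]
Both $w$ and $L_av_l$ are combinations of $P_1(a),\dots,P_k(a)$ with smooth coefficients. Hence $Z=\sum_Pc_PX_{P(a)}$, where $P$ runs over the Lie monomials of degree at most $s$, and the $c_P$ have the same kind of support and bounds as the $Z_l$. Therefore $\psi=\sum_PX_{P(a)}c_P$. Each $X_{P(a)}$ is a signed sum of products of at most $s$ operators $X_{a_i}$. We conclude by collecting the terms according to their leftmost factor.
\end{proof}

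Let $A\ge10$ be a constant, to be fixed in Lemma~\ref{lem:beta}. For $x\in Y\cap B(0,5)$ and $0<r\le1$, define the average direction
\[
a(x,r)=\frac{r^{-Q}}{M(x,r)}\int(\chi\circ T_{x,r})\,\tau\,d\sigma.
\]
By (b), $a(x,r)\to a_0$. Put $\alpha=\alpha_1+\alpha_2+\rho_jr$, where
\begin{align*}
\alpha_1(x,r)&=\sup_\psi\ r^{-Q}\Big|\int(\psi\circ T_{x,r})\,(\tau-a(x,r))\,d\sigma\Big|,\\
\alpha_2(x,r)&=r^{-Q}\sigma\big(\{y\in B(x,Ar):\dist(y,Y)\ge r/A\}\big),
\end{align*}
and the supremum is over the $1$-Lipschitz functions supported in $B(0,A)$. By \eqref{eq:PDE}, for $a=a(x,r)$ and smooth $\psi$ supported in $B(0,A)$,
\begin{equation}\label{eq:inv}
\Big|\int X_{a_i}\psi\,d\sigma_{x,r}\Big|\le C\|\psi\|_{C^2}\,\alpha(x,r).
\end{equation}
Finally, with $a=a(x,r)$ and $t=M(x,r)/\int\chi\,dH_a$, define the flatness coefficient
\[
\beta(x,r)=\sup\Big\{\Big|\int\psi\,d(\sigma_{x,r}-tH_a)\Big|:\ \supp\psi\subset B(0,10),\ \|\psi\|_{C^{s+1}}\le1\Big\}.
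\]
By (a), the number $t$ is bounded above and away from zero.

\begin{lemma}\label{lem:alpha}
For each fixed $A$, we have $\displaystyle\int_{Y\cap B(0,5)}\int_0^1\alpha(x,r)^2\,\frac{dr}r\,d\sigma(x)=o(1)$.
\end{lemma}

\begin{proof}
The term $\rho_jr$ contributes $O(\rho_j^2)$. The function $\alpha_2$ is bounded, and a point $y$ contributes to it only when $r$ is comparable to $\dist(y,Y)$. By Fubini's theorem and (a), the integral of $\alpha_2$ is at most $C\sigma(B(0,2A)\setminus Y)=o(1)$.

For $\alpha_1$ we use adjacent dyadic systems \cite[Theorem 4.1]{HK}. There are $\kappa\in(0,1)$ and finitely many sequences $(\mathcal D_l)_{l\in\mathbb Z}$ of nested Borel partitions of $\G$, into sets of diameter at most $C\kappa^l$, such that each ball of radius $\kappa^l$ lies in a member of $\mathcal D_l$ for one of the sequences. Put $\varphi=(\tau-a_0)\mathbf 1_{B(0,2A)}$, so that $\|\varphi\|_{L^2(\sigma)}=o(1)$. Fix one of the sequences, and let $\varphi_l$ be the martingale difference of $\varphi$ between $\mathcal D_l$ and $\mathcal D_{l+1}$, with respect to $\sigma$.

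Suppose that $\kappa^{l+1}<Ar\le\kappa^l$ and $B(x,Ar)\subset I\in\mathcal D_l$. Testing with $\chi$ shows that $\alpha_1$ is at most a constant times the same supremum with any constant in place of $a(x,r)$. We use $a_0$ plus the mean of $\varphi$ on $I$. Since $\varphi_p$ has mean zero on each member of $\mathcal D_p$, we get
\[
\alpha_1(x,r)\le Cr^{-Q}\sum_{p\ge l}\kappa^{p-l}\int_I|\varphi_p|\,d\sigma.
\]
As $\sigma(I)\le Cr^Q$, the Cauchy--Schwarz inequality gives
\[
\alpha_1(x,r)^2\le\frac C{\sigma(I)}\sum_{p\ge l}\kappa^{p-l}\int_I|\varphi_p|^2\,d\sigma.
\]
Integrate over the pairs $(x,r)$ associated with $I$ and $l$, and sum over $I$, $l$ and the sequences. By orthogonality of the $\varphi_p$, the result is at most $C\|\varphi\|^2_{L^2(\sigma)}=o(1)$.
\end{proof}

\begin{lemma}\label{lem:beta}
For a suitable $A$, the function $\varepsilon=\alpha+\beta$ satisfies
\[
\sup_\Delta\varepsilon=o(1),\qquad\iint_\Delta\varepsilon(x,r)^2\,\frac{dr}r\,d\sigma(x)=o(1).
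\]
\end{lemma}

\begin{proof}
The first assertion follows from (b) and Lemma~\ref{lem:single}. For the second, we show that there are $\lambda\in(0,1)$ and $A$ such that
\begin{equation}\label{eq:rec}
\beta(x,r)\le\tfrac12\beta(x,\lambda r)+C\alpha(x,r)\qquad\text{for }(x,r)\in\Delta.
\end{equation}
Put $a=a(x,r)$ and use the coordinates $\Psi_a$. Given a test function in the definition of $\beta(x,r)$, subtract a bounded multiple of $\chi$ to obtain $\psi$ with $\int\psi\,dH_a=0$. This does not change the integral against $\sigma_{x,r}-tH_a$, which now equals $\int\psi\,d\sigma_{x,r}$. Put $\bar\psi(n)=\int\psi(n,u)\,dH(u)$, so that $\bar\psi(0)=0$.

Fix $b\in C_c^\infty(\V)$ with $\int b\,dH=1$, and $\tilde b\in C_c^\infty(N)$ equal to $1$ near $0$. Take their supports so small that $\tilde b(n)b(u)$ is supported in $B(0,1)$. Lemma~\ref{lem:div} applies to $\psi-\lambda^{-Q}\bar\psi(n)b(\delta_{1/\lambda}u)$. For large $A$, \eqref{eq:inv} and a rescaling give
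\[
\int\psi\,d\sigma_{x,r}=\int\bar\psi(\delta_\lambda n)\,b(u)\,d\sigma_{x,\lambda r}+O_{\lambda,A}(\alpha(x,r)).
\]
We split the integrand on the right by means of $\tilde b$ and $1-\tilde b$.

Since $\bar\psi(0)=0$, the function $\tilde b(n)\bar\psi(\delta_\lambda n)b(u)$ vanishes on $W_a$ and has $C^{s+1}$ norm at most $C_1\lambda$, with $C_1$ independent of $\lambda$ and $A$. The absolute value of its integral is therefore at most
\[
C_1\lambda\beta(x,\lambda r)+C|a(x,\lambda r)-a(x,r)|.
\]
We fix $\lambda$ with $C_1\lambda\le1/2$. Testing $\alpha_1$ with $\chi\circ\delta_{1/\lambda}$ bounds the last term by $C\alpha_1(x,r)$.

Written as an integral against $\sigma_{x,r}$, the other part has a bounded integrand. Its support is bounded and stays at a positive distance from $\V$, with bounds depending on $\lambda$ but not on $j$ or $A$. Since $T_{x,r}(Y)\to\V$, this part is at most $C\alpha_2(x,r)$ once $A$ is large enough. This proves \eqref{eq:rec}.

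Fix $x$ and take the norm of \eqref{eq:rec} in $L^2([\dd(x)/4,1],dr/r)$. All the norms are finite. By Lemma~\ref{lem:single}, $\beta(x,r)=o(1)$ for $\lambda\dd(x)/4\le r\le\dd(x)/4$. Hence
\[
\|\beta(x,\cdot)\|\le\tfrac12\|\beta(x,\cdot)\|+C\|\alpha(x,\cdot)\|+o(1).
\]
We absorb the first term, square, and integrate in $x$. Since $x\in B(0,5)$ on $\Delta$, Lemma~\ref{lem:alpha} concludes the proof.
\end{proof}

\subsection{Approximating surfaces}

Let $h=\chi\,\Pi_{a_0}$, an odd smooth map from $\G$ to $N$. Define the smooth maps
\[
F(p,r)=\int h\,d\sigma_{p,r},\qquad F_0(z)=\int h(z^{-1}y)\,dH(y).
\]
We have $F_0(0)=0$ and $F_0(vz)=F_0(z)$ for $v\in\V$. If $n\in N\cap\g_l$, then $\frac d{dt}|_0(tn\cdot y)$ equals $n$ modulo the strata above $l$. As $\Pi_{a_0}$ vanishes on $\V$, it follows that $DF_0(0)n=-n$ modulo these strata. Thus $DF_0(0)|_N$ is invertible. By invariance, $DF_0$ has kernel $\V$ at every point of $\V$, and there is $c_0\in(0,1/100)$ such that $F_0(z)\ne0$ whenever $0<\dist(z,\V)\le2c_0$.

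For $0<r\le1$ we set
\[
S_r=\{p\in\G:\ \dd(p)<3r,\ \dist(p,Y)\le c_0r,\ F(p,r)=0\}.
\]
If $p\in S_r$ and $x\in Y\cap B(p,r)$, then $(x,r)\in\Delta$. For any $(x,r)\in\Delta$, Lemma~\ref{lem:single} gives
\begin{equation}\label{eq:F}
F(x\cdot\delta_rz,r)=\int h(z^{-1}y)\,d\sigma_{x,r}(y)=M(x,r)F_0(z)+o(1)
\end{equation}
in $C^2$ on bounded sets of $z$, and also $T_{x,r}(Y)\to\V$. By the choice of $c_0$ and the implicit function theorem, we obtain the following description.
\begin{itemize}
\item[(S)] Let $(x,r)\in\Delta$. On bounded sets and within $T_{x,r}(\{\dd<3r\})$, the set $T_{x,r}(S_r)$ coincides with the graph of a map from $\V$ to $N$ that tends to zero in $C^1$. In particular, $\dist(p,Y)=o(1)r$ on $S_r$.
\end{itemize}
Thus $S_r$ is a relatively closed smooth $k$-dimensional submanifold of $\{\dd<3r\}$, without boundary, and it depends smoothly on $r$.

We identify tangent vectors with elements of $\g$ by left translation. Let $\Omega$ be the left-invariant $k$-form that restricts to the volume form of $H$ on $\V$ and satisfies $\iota_n\Omega=0$ for all $n\in N$. Then $\delta_r^*\Omega=r^Q\Omega$. By (S), $\Omega$ does not vanish on $S_r$, and we orient $S_r$ so that it is positive. The form $\Omega$ need not be closed. The next lemma shows that this has only a quadratic effect.

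\begin{lemma}[Quadratic drift]\label{lem:drift}
For $p\in S_r$ there is a unique $\mathbf v=\mathbf v(p,r)\in N$ with $X_{\mathbf v}F+r\partial_rF=0$ at $(p,r)$. For every $x\in Y\cap B(p,r)$ we have
\[
|\delta_{1/r}\mathbf v|\le C\varepsilon(x,r),\qquad|\iota_{\mathbf v}d\Omega|\le C\varepsilon(x,r)^2\,\Omega\quad\text{on the tangent space of $S_r$ at $p$}.
\]
\end{lemma}

\begin{proof}
Write $\varepsilon=\varepsilon(x,r)$ and $a=a(x,r)$, and let $t$ be as in the definition of $\beta(x,r)$.

\emph{Step 1: $W_a$ is a subgroup up to $O(\varepsilon)$.}
Let $P$ be a Lie monomial. Expanding $X_{P(a)}$ as in Lemma~\ref{lem:div} and using \eqref{eq:inv}, we see that the integral of $X_{P(a)}(\chi\Pi_a)$ against $\sigma_{x,r}$ is $O(\varepsilon)$. By the definition of $\beta$, so is its integral against $H_a$. At $y\in W_a$ this function equals
\[
\chi(y)\,\Pi_a\big(P(a)+\tfrac12[y,P(a)]+\cdots\big).
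\]
Taking the component in the stratum of degree $\deg P$, we get $|\Pi_aP(a)|\le C\varepsilon$.

By the Baker--Campbell--Hausdorff formula, it follows that $|\Pi_a(w^{-1}y)|\le C\varepsilon|w|$ for $w,y$ in bounded subsets of $W_a$. The map $y\mapsto(\mathrm{id}-\Pi_a)(w^{-1}y)$ of $W_a$ translates each stratum by a polynomial in the lower ones, so it preserves $H_a$. Hence, for $w$ in a bounded subset of $W_a$ and $\psi$ supported in $B(0,1)$,
\begin{equation}\label{eq:almost}
\Big|\int\psi(w^{-1}y)\,dH_a(y)-\int\psi\,dH_a\Big|\le C\varepsilon\,|w|\,\|\psi\|_{C^1}.
\end{equation}

\emph{Step 2: recentring at $p$.}
Write $z=T_{x,r}(p)=w+n$, with $w\in W_a$ and $n\in N$. By (S), $n=o(1)$ and $\dist(w,\V)=o(1)$. Since $h$ is odd, $\int h\,dH_a=0$. So \eqref{eq:almost} and the definition of $\beta$ show that the map in \eqref{eq:F} is $O(\varepsilon)$ at $w$. This map vanishes at $w+n$. Along the segment between these points, its derivative in the directions of $N$ differs by $o(1)$ from a single linear map with uniformly bounded inverse. Thus $|n|\le C\varepsilon$. Using \eqref{eq:almost} again, for smooth $\psi$ supported in $B(0,1)$ we obtain
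\begin{equation}\label{eq:centre}
\int\psi\,d\sigma_{p,r}=\int\psi(z^{-1}y)\,d\sigma_{x,r}(y)=t\int\psi\,dH_a+O(\varepsilon\|\psi\|_{C^{s+1}}).
\end{equation}

\emph{Step 3: velocity and tangent space.}
Differentiating the definition of $F$ gives
\[
\Lambda\xi:=X_{\delta_r\xi}F(p,r)=-\int R_\xi h\,d\sigma_{p,r},\qquad r\partial_rF(p,r)=-\int(Qh+\mathcal Eh)\,d\sigma_{p,r}.
\]
The map $Qh+\mathcal Eh$ is odd, so $r\partial_rF=O(\varepsilon)$ by \eqref{eq:centre}. Also, $\Lambda|_N=tDF_0(0)|_N+o(1)$ has a uniformly bounded inverse. This gives the existence and uniqueness of $\mathbf v$, and the first estimate.

Differentiating \eqref{eq:almost} at $w=0$ and using \eqref{eq:centre}, we get $|\Lambda\xi|\le C\varepsilon|\xi|$ for $\xi\in W_a$. Fix a basis $v_1,\dots,v_k$ of $\V$ adapted to the strata, with $\Omega(v_1,\dots,v_k)=1$, and put $w_l=L_av_l$. Then $\ker\Lambda$ has a basis $w_l+n_l$, with $n_l\in N$ and $|n_l|\le C\varepsilon$. The form $\Omega$ equals $1$ on this basis, and the tangent space of $S_r$ at $p$ is $\delta_r(\ker\Lambda)$.

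\emph{Step 4: the linear term vanishes.}
The form $d\Omega$ is left invariant and $\delta_r^*d\Omega=r^Qd\Omega$. It therefore vanishes on any tuple of homogeneous vectors whose degrees do not add up to $Q$. The degrees of $w_1,\dots,w_k$ already add up to $Q$, so $d\Omega(\xi,w_1,\dots,w_k)=0$ for every $\xi\in\g$. Consequently
\[
|d\Omega(\delta_{1/r}\mathbf v,w_1+n_1,\dots,w_k+n_k)|\le C\varepsilon^2.
\]
Since $\Omega$ and $d\Omega$ scale by the same factor, this is the second estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}

We now compare the area of $S_1$ with the areas at the stopping scales.

\paragraph{Step 1: cutoffs.}
Let $r_l=2^{-l}$ for $l\ge0$. Convolving the indicator of $\{\dd\le r_l\}$ on the right with a mollifier at scale $r_l/8$, we obtain smooth functions $0\le\zeta_l\le1$ such that
\[
\zeta_l=1\text{ on }\{\dd\le\tfrac34r_l\},\qquad\zeta_l=0\text{ on }\{\dd\ge\tfrac54r_l\},\qquad|X_{\delta_{r_l}\xi}\zeta_l|\le C|\xi|.
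\]
They decrease with $l$ and vanish for large $l$. Both $\zeta_l-\zeta_{l+1}$ and $d\zeta_{l+1}$ are supported in $\{\frac38r_l\le\dd\le\frac54r_l\}$. The $r_l/10$-neighbourhood of this set lies in $U_l=\{r_l/4\le\dd\le2r_l\}$. The sets $U_l$ lie in $B(0,3)$ and have bounded overlap, so
\begin{equation}\label{eq:U}
\sum_l\sigma(U_l)\le C.
\end{equation}

We use the following covering. Given a compact subset of $S_r$, take a maximal $r/20$-separated set of points $p_b$ in it. The balls $B_b=B(p_b,r/10)$ have bounded overlap. By (S) and Lemma~\ref{lem:single},
\begin{equation}\label{eq:cover}
\int_{S_r\cap B_b}\Omega\le Cr^Q\le C\sigma(Y\cap B_b).
\end{equation}

\paragraph{Step 2: the area is almost conserved.}
The field $\mathbf v$ is a velocity field of the family $S_r$ with respect to the time $\log r$. By Cartan's formula, Stokes' theorem and $\iota_{\mathbf v}\Omega=0$, for $r_{l+1}\le r\le r_l$ we have
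\[
r\frac d{dr}\int_{S_r}\zeta_{l+1}\Omega=\int_{S_r}(X_{\mathbf v}\zeta_{l+1})\,\Omega+\int_{S_r}\zeta_{l+1}\,\iota_{\mathbf v}d\Omega.
\]
By Lemmas~\ref{lem:beta} and~\ref{lem:drift}, $X_{\mathbf v}\zeta_{l+1}=o(1)$. So \eqref{eq:cover} bounds the first integral by $o(1)\sigma(U_l)$. For the second, we average the estimate of Lemma~\ref{lem:drift} over $x\in Y\cap B_b$ and use \eqref{eq:cover}. This bounds it by
\[
C\int_{\{x:(x,r)\in\Delta\}}\varepsilon(x,r)^2\,d\sigma(x).
\]
We integrate with respect to $dr/r$ and sum over $l$. By \eqref{eq:U} and Lemma~\ref{lem:beta}, the total error is $o(1)$, and telescoping gives
\begin{equation}\label{eq:area}
\int_{S_1}\zeta_0\Omega=\sum_l\int_{S_{r_l}}(\zeta_l-\zeta_{l+1})\,\Omega+o(1).
\end{equation}

\paragraph{Step 3: comparison of area and measure.}
Since $\sigma\to\theta H$, property (S) at $(0,1)\in\Delta$ gives
\begin{equation}\label{eq:left}
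\int_{S_1}\zeta_0\Omega=\frac1\theta\int\zeta_0\,d\sigma+o(1).
\end{equation}
We claim that, uniformly in $l$,
\begin{equation}\label{eq:right}
\int_{S_{r_l}}(\zeta_l-\zeta_{l+1})\,\Omega\le\int_Y\frac{\zeta_l(x)-\zeta_{l+1}(x)}{M(x,r_l)}\,d\sigma(x)+o(1)\sigma(U_l).
\end{equation}
Put $r=r_l$ and cover $S_r\cap\supp(\zeta_l-\zeta_{l+1})$ as in Step 1. Choose nonnegative $C/r$-Lipschitz functions $\phi_b$, supported in $B_b$, whose sum is at most $1$ everywhere and equals $1$ on this set. Pick $x_b\in Y\cap B_b$. Consider the two measures $\Omega\llcorner S_r$ and $M(\cdot,r)^{-1}\sigma\llcorner Y$, rescaled at $(x_b,r)$. By (S) and Lemma~\ref{lem:single}, both tend weakly to $H$ in the interior of $B(0,1)$. The rescaled functions $\phi_b(\zeta_l-\zeta_{l+1})$ are uniformly Lipschitz and supported in $B(0,1/5)$. Hence the integrals of $\phi_b(\zeta_l-\zeta_{l+1})$ against the two measures differ by $o(1)r^Q\le o(1)\sigma(B_b)$. Summing over $b$ proves \eqref{eq:right}.

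\paragraph{Step 4: the contradiction.}
By Lemma~\ref{lem:single}, $M(x,r_l)\ge\theta-o(1)$ wherever the integrand on the right of \eqref{eq:right} is nonzero. If moreover $x\in B(y_i,\ell_i/2)$, then $r_l$ is comparable to $\dd(x)$ and hence to $\ell_i$, so that $M(x,r_l)=\theta+\eta+o(1)$. We also have $\sum_l(\zeta_l-\zeta_{l+1})=\zeta_0$, and $\zeta_0=1$ on these balls. Combining \eqref{eq:U} with \eqref{eq:area}--\eqref{eq:right}, we obtain
\[
\frac1\theta\int\zeta_0\,d\sigma\le\frac1\theta\int\zeta_0\,d\sigma-\Big(\frac1\theta-\frac1{\theta+\eta}\Big)\sum_i\sigma\big(Y\cap B(y_i,\ell_i/2)\big)+o(1).
\]
For large $j$ this contradicts \eqref{eq:gain}. Thus $M(x,r)$ converges for $\nu$-almost every $x\in K$, and Theorem~\ref{thm:flat} is proved.\qed

\section{Flat blow-ups imply biLipschitz pieces}\label{sec:pieces}

In this section we prove Theorem~\ref{thm:Alberti}. By Theorem~\ref{thm:flat}, every nearby point of the image can be approached by concatenating fragments. This allows us to count holes as in \cite{ALM}, with the image measure in the role of the Haar measure.

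\begin{proof}[Proof of Theorem~\ref{thm:Alberti}]
By inner regularity we may assume that $\mu$ is finite. Let $L\ge1$ be a Lipschitz constant of $f$. The set of points where $f_\#\mu$ has infinite upper $Q$-density is $\HH^Q$-null, by the $5r$-covering lemma. Let $Z$ be its preimage. By exhaustion, it suffices to find a piece with the required properties and positive measure inside each compact set $E\subset X\setminus Z$ of positive measure.

\paragraph{Step 1: the image is flat.}
We may assume that the lower density of $\mu$ is at least a fixed $c>0$ on $E$. If $n$ points of $E$ have the same image, the lower density of $f_\#\mu$ there is at least $ncL^{-Q}$. So $f|_E$ has finite fibres. By the Lusin--Novikov theorem, we may shrink $E$ so that $f|_E$ is injective. Replace $\mu$ by $\mu\llcorner E$ and put $\nu=f_\#\mu$. Both measures satisfy \eqref{eq:dens}.

By Lemma~\ref{lem:normal}, there is a sequence of $m$-tuples of normal measures whose densities $\tau^n$ converge to $e\circ(f|_E)^{-1}$ in $L^1(\nu)$. Passing to a subsequence, they converge almost everywhere. For almost every $x$, lower semicontinuity gives $q(\tau^n(f(x)))\ge Q$ for large $n$. By Theorem~\ref{thm:flat}, $\nu$ has a unique blow-up at $f(x)$. It is a Haar measure of a subgroup of homogeneous dimension $Q$ that contains the vectors $\tau_i^n(f(x))$ for all large $n$. This subgroup contains $\V(e(x))$, and they are equal because $q(e(x))\ge Q$.

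\paragraph{Step 2: approaching a point of the image.}
Choose a compact set $E_1\subset E$ of positive measure on which
\[
\mu(B(x,r))\ge cr^Q,\qquad\nu(B(f(x),r))\le Cr^Q
\]
for all $r$ below a fixed radius. Then $\nu(B(z,r))\ge c(r/L)^Q$ for $z\in f(E_1)$ and small $r$. Thus, for almost every $x\in E_1$, if $z\in f(E_1)$ and $t=d(z,f(x))\to0$, the points $T_{f(x),t}(z)$ can accumulate only on the unit sphere of $\V(e(x))$.

Cover this sphere by finitely many balls of radius $1/8$ centred at points $v$ provided by Lemma~\ref{lem:concat} for $E_1$. We obtain $A\ge1$ and $t_0>0$, depending on $x$, such that:
\begin{itemize}
\item[($*$)] if $z\in f(E_1)$ and $t=d(z,f(x))<t_0$, there is $y\in E_1$ with $d(x,y)\le At$ and $d(f(y),z)\le t/4$.
\end{itemize}
For given $A$ and $t_0$, the set of such $x$ is closed. So we can choose a compact set $E_2\subset E_1$ of positive measure on which ($*$) holds with fixed constants. By \eqref{eq:diff}, we may also require that $\mu(E_1\cap B(x,r))\ge cr^Q/2$ for $x\in E_2$ and all $r$ below a fixed radius.

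\paragraph{Step 3: balls have big images.}
Let $x$ be a density point of $E_2$. We claim that, as $r\to0$,
\begin{equation}\label{eq:big}
\nu\Big(\big(f(E_1)\cap B(f(x),2r)\big)\setminus f\big(E_2\cap B(x,8Ar)\big)\Big)=o(r^Q).
\end{equation}
Let $z$ belong to the set in \eqref{eq:big}, and let $x_z$ minimise
\[
\Phi(y)=d(f(y),z)+\frac{d(y,x)}{4A}
\]
on $E_2$. Since $\Phi(x_z)\le\Phi(x)\le2r$, we have $x_z\in B(x,8Ar)$. Hence $t_z=d(f(x_z),z)$ lies in $(0,2r]$. Let $y_z$ be the point given by ($*$) for $x_z$ and $z$, and put $B_z=B(y_z,t_z/(8L))$. Every $y\in B_z$ satisfies $d(f(y),z)\le3t_z/8$ and $d(y,x_z)\le2At_z$, so $\Phi(y)<\Phi(x_z)$. Therefore
\[
B_z\subset B(x,12Ar)\setminus E_2,\qquad f(B_z)\subset B(z,t_z).
\]
Choose disjoint balls $B(z_n,t_{z_n})$ whose fivefold enlargements cover the set in \eqref{eq:big}. The balls $B_{z_n}$ are disjoint too. So the measure in \eqref{eq:big} is at most
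\[
C\sum_nt_{z_n}^Q\le C\sum_n\mu(B_{z_n})\le C\mu\big(B(x,12Ar)\setminus E_2\big)=o(r^Q).
\]

\paragraph{Step 4: the lower Lipschitz bound.}
Let $x$ be as in Step 3, and let $x'\in E_2\setminus\{x\}$ be such that $r=d(f(x),f(x'))$ is small. The set $f(E_1\cap B(x',r/L))$ lies in $B(f(x),2r)$ and has $\nu$-measure at least $c(r/L)^Q/2$. By \eqref{eq:big}, it meets $f(E_2\cap B(x,8Ar))$. Since $f|_E$ is injective, $B(x',r/L)$ meets $B(x,8Ar)$. Hence
\[
d(x,x')\le9A\,d(f(x),f(x'))
\]
for all $x'\in E_2$ with $d(f(x),f(x'))$ below a threshold depending on $x$. On a compact subset of positive measure and small diameter, the threshold is uniform and the inequality holds for all pairs. Thus $f$ is biLipschitz on this subset. The statement on blow-ups follows from Step 1 and \eqref{eq:diff}.
\end{proof}

\section{Lipschitz maps on PI spaces}\label{sec:PI}

To prove Theorem~\ref{thm:PI}, we construct direction fields from the Cheeger differential. We then show that the set where they generate a subgroup of dimension less than $Q$ has null image.

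Let $\mu=\HH^Q$ on $X$. We use three known facts.
\begin{itemize}
\item[(i)] $X$ is quasiconvex, see \cite[Section 8.3]{HKST}.
\item[(ii)] By \cite{Ch}, $X$ is covered up to a null set by countably many charts $(U,\varphi)$, with $U$ Borel and $\varphi:X\to\R^n$ Lipschitz. For every Lipschitz map $u$ from $X$ to a Euclidean space and almost every $x\in U$, there is a unique linear map $Du(x)$, Borel in $x$, with
\[
u(y)-u(x)=Du(x)(\varphi(y)-\varphi(x))+o(d(x,y)).
\]
\item[(iii)] By \cite[Theorem 6.6]{Ba}, after a countable subdivision of $U$, the measure $\mu\llcorner U$ has $n$ Alberti representations such that $(\varphi\circ\gamma)'\in C_i\setminus\{0\}$ almost everywhere for the $i$-th one. Here the $C_i$ are closed cones, and any nonzero vectors chosen one from each cone are linearly independent.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
Since $\G$ is complete, we may assume that $E$ is closed. Null sets have $\HH^Q$-null images, so it suffices to work on $E\cap U$ for one bounded chart as in (iii). Let $u:X\to\g_1$ be a Lipschitz extension of $\pi_1\circ f$.

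\paragraph{Step 1: direction fields.}
For the $i$-th representation, consider the conditional law of $(\varphi\circ\gamma)'(t)$ given $\gamma(t)=x$, under the measure $\omega\,dt\,d\mathbb P$. For almost every $x$, its support is a compact subset of $C_i$ different from $\{0\}$. Choose a nonzero $w_i(x)$ in this support, in a Borel way, and put $e_i(x)=Du(x)w_i(x)$. The vectors $e_i(x)$ span the range of $Du(x)$.

Almost everywhere we have $(u\circ\gamma)'=Du(\gamma)(\varphi\circ\gamma)'$. So for each $\varepsilon>0$, the event $|(u\circ\gamma)'(t)-e_i(\gamma(t))|<\varepsilon$ has positive conditional probability given $\gamma(t)$. Multiplying $\omega$ by the indicator of this event and dividing by that probability gives another representation of $\mu\llcorner U$. Restricting each fragment to $\gamma^{-1}(E)$, we see that $e_i$ is a direction field of $f$ for $\mu\llcorner(E\cap U)$.

Theorem~\ref{thm:Alberti} now gives the required decomposition of $\{x\in E\cap U:q(e(x))\ge Q\}$.

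\paragraph{Step 2: the degenerate set.}
Let $x\in E\cap U$ be a density point of $E$ at which $u$ is differentiable and the $e_i(x)$ span the range of $Du(x)$. Following \cite{DK}, we check that
\begin{equation}\label{eq:cone}
\dist\big(f(y),f(x)\V(e(x))\big)=o(d(x,y))\qquad\text{as }E\ni y\to x.
\end{equation}
Let $E\ni y_j\to x$ and $r_j=d(x,y_j)>0$. By (i), there are $Cr_j$-Lipschitz curves $\gamma_j:[0,1]\to X$ from $x$ to $y_j$. Since $x$ is a density point and $\mu$ is Ahlfors regular, there are maps $\tilde\gamma_j:[0,1]\to E$ with the same endpoints and $\sup_td(\tilde\gamma_j(t),\gamma_j(t))=o(r_j)$. The maps $c_j=T_{f(x),r_j}\circ f\circ\tilde\gamma_j$ satisfy $d(c_j(t),c_j(t'))\le C|t-t'|+o(1)$. So a subsequence converges uniformly to a Lipschitz curve $c$ starting at $0$. By (ii), $\pi_1\circ c$ takes values in the range of $Du(x)$. A Lipschitz curve is the horizontal lift of its projection, so $c$ lies in $\V(e(x))$. This proves \eqref{eq:cone}.

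Suppose that $q=q(e(x))<Q$. By \eqref{eq:cone}, for each $\varepsilon\in(0,1)$ and all small $r$, the set $f(E\cap B(x,5r))$ is covered by $C(x)\varepsilon^{-q}$ balls of radius $\varepsilon r$. Hence its $Q$-dimensional Hausdorff content is $o(r^Q)$. By the $5r$-covering lemma and Ahlfors regularity, the image of the set of all such points $x$ is $\HH^Q$-null. This proves the first assertion of the theorem.

\paragraph{Step 3: blow-ups of the image.}
If $E$ is compact, then $\HH^Q\llcorner f(E)$ is finite. On the image of each piece $K_i\subset E$ from Step 1, it is comparable to $f_\#(\mu\llcorner K_i)$, which satisfies \eqref{eq:dens}. The second assertion follows from Theorem~\ref{thm:Alberti} and \eqref{eq:diff}.
\end{proof}

\section{Examples, sharpness, and further questions}

We end with an example of the obstruction to projecting, and with comments on the hypotheses.

\begin{remark}[A tangent group without a complement]\label{rem:complement}
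Consider the standard inclusion of Heisenberg groups $\V=\mathbb H^1\subset\mathbb H^3$. A complementary homogeneous subgroup would be a four-dimensional isotropic subspace of the symplectic space $\R^6$, and there is none. Moreover, a homogeneous homomorphism on $\mathbb H^3$ that does not kill the centre is injective. So no homogeneous homomorphism $\mathbb H^3\to\mathbb H^1$ is injective on $\V$. Thus neither kind of projection is available already for $Q=4$ and a Heisenberg target.
\end{remark}

\begin{remark}[Sharpness of the hypotheses]
The four-corner Cantor set is $1$-regular and purely unrectifiable, and one of its orthogonal projections is a segment. So the Poincar\'e inequality cannot be dropped from Theorem~\ref{thm:PI}. By \cite{LLR}, the Carnot target cannot be replaced by an arbitrary Ahlfors regular metric space. The product of the four-corner set with a segment satisfies the hypotheses of Theorem~\ref{thm:flat} with $Q=2$, except that $q(\tau)=1$, and none of its blow-ups at points of the set is flat.
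\end{remark}

\begin{remark}[Further questions]
Our results are qualitative. We do not prove bounds on the number of pieces or on their biLipschitz constants, as in \cite{Jo,Li}. We also do not know whether the hypothesis $q(\tau)\ge Q$ in Theorem~\ref{thm:flat} by itself implies that the upper $Q$-density is finite almost everywhere. If it does, the set $Z$ in Theorem~\ref{thm:Alberti} can be taken to be empty.
\end{remark}

\end{document}
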